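\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}\ }

\title[Instability of rings of vortices]{Rings of Point Vortices on the Sphere:\\ the Sharp Threshold for Instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every relative equilibrium formed of two rings of $n$ point vortices on the sphere is linearly unstable if $n\geq8$, whatever the vorticities and latitudes. The bound is optimal: contrary to what numerical work had suggested, two staggered rings of seven vortices can be linearly stable. For any number of rings of positive vorticity we find a sharp lower bound on the polar vorticity needed for an energy minimum. We also complete the stability criteria for a ring with two polar vortices.
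\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The stability of a regular polygon of vortices is a question going back to Thomson and Havelock \cite{H31}. On the sphere, a ring of $n$ identical vortices is stable near the poles if $n\le6$ and unstable at all latitudes if $n\ge7$ \cite{PD93,BC03}. A polar vortex can restore stability \cite{CMS03}, and Laurent-Polz, Montaldi and Roberts \cite[Theorem 6.2]{LMR11} give explicit conditions for this. With two polar vortices they obtain a criterion for the Fourier modes $\ell\geq2$, and treat the mode $\ell=1$ numerically. See also \cite{BS04} and, for vortices pinned at the poles, \cite{S04}.

Much less is known about several rings. Two rings of $n$ vortices in relative equilibrium are either aligned or staggered \cite{LMR01}, and in each case they form a two-parameter family. Laurent-Polz \cite{LP02} treats the curves in these families where the rings have opposite latitudes and opposite vorticities. The full families are explored numerically in \cite[\S\S7,8]{LMR11}. Those computations suggest that two rings are always unstable for $n\geq7$, and that aligned rings of the same sign are never stable. Constantineau, Garc\'ia-Azpeitia, Garc\'ia-Naranjo and Lessard \cite{CGGL} give computer-assisted stability proofs for particular branches with at most twelve identical vortices. We know of no general theorem for two or more rings.

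We follow \cite{LMR11} in splitting the problem into Fourier modes. Sections \ref{s:theory} and \ref{s:modes} do this in Mercator coordinates, where all the sums have closed forms. Section \ref{s:aligned} proves both predictions for aligned rings. Section \ref{s:stag} shows that for staggered rings the prediction is true for $n\geq8$ and false for $n=7$. Together these give our main result: \emph{linearly stable relative equilibria formed of two rings of $n$ vortices exist for $n=7$ and for no larger $n$}.

The last two sections extend the ring and pole theorem of \cite{LMR11}. Section \ref{s:many} carries its threshold for the polar vorticity over to any number of rings. As a consequence, no local minimum of the logarithmic energy has an axis of symmetry of order nine or more. Section \ref{s:poles} adds a second polar vortex.

\step{Notation} We name the configurations as in \cite{LMR01,LMR11}.

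\begin{center}
\begin{tabular}{lll}
\hline
$\CC_{nv}(2R)$ & two aligned rings & Theorem \ref{t:aligned}\\
$\CC_{nv}(R,R')$ & two staggered rings & Theorem \ref{t:stag}\\
$\CC_n$ & any number of rings, with or without poles & Theorem \ref{t:many}\\
$\CC_{nv}(R,2p)$ & a ring and two polar vortices & Theorem \ref{t:poles}\\
\hline
\end{tabular}
\end{center}

\noindent The vortices within a ring are identical and have non-zero vorticity. Decimal constants are values of elementary functions, rounded in the safe direction.

\section{Point vortices and stability}\label{s:theory}

Vortices $x_i\in S^2$ of vorticities $\kappa_i$ have Hamiltonian $H=-\sum_{i<j}\kappa_i\kappa_j\ln(1-x_i\cdot x_j)$ and momentum $\sum\kappa_ix_i$. A relative equilibrium with vertical angular velocity $\xi$ is a critical point of $H_\xi=H-\xi\sum\kappa_i\cos\theta_i$, where $\theta_i$ is the co-latitude.

It is \emph{linearly unstable} if the linearization in the rotating frame has an eigenvalue off the imaginary axis, and \emph{spectrally stable} otherwise. The rotational symmetry accounts only for the eigenvalues $0,\pm\ii\xi$, so one may equally work on the symplectic slice. It is \emph{linearly stable} if the linear flow on the slice is bounded. The restriction of $d^2H_\xi$ to the slice is the \emph{reduced Hessian}. If this is definite, the relative equilibrium is Lyapounov stable modulo the rotations fixing the momentum \cite{P92}.

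Let $\Gamma$ be the total vorticity, and $\kappa_N,\kappa_S$ the polar vorticities (zero if absent). For the other vortices, with longitudes $\phi_i$, put
$$c_i=\cos\theta_i,\quad y_i=\sin^2\theta_i,\quad u_i=\ln\tan\tfrac12\theta_i,\quad w_i=u_i+\ii\phi_i,\quad w_{ij}=w_i-w_j .$$
With the polar vortices held in place, $H_\xi$ is, up to a constant,
$$-\sum_{i<j}\kappa_i\kappa_j\ln|\sinh\tfrac12w_{ij}|^2+\sum_i\kappa_i\bigl[(\Gamma-\kappa_i)\ln\cosh u_i-(\kappa_N-\kappa_S)u_i+\xi\tanh u_i\bigr].$$
The equations of motion in the rotating frame are $\kappa_iy_i\dot w_i=-2\ii\,\partial H_\xi/\partial\bar w_i$. At a relative equilibrium
\begin{equation}\label{e:re}
\xi y_i=(\Gamma-\kappa_i)c_i+\kappa_N-\kappa_S+\sum_{j\ne i}\kappa_j\coth\tfrac12w_{ij},
\end{equation}
and, writing $A_i=\Gamma-\kappa_i+2\xi c_i$,
\begin{equation}\label{e:hess}
d^2H_\xi=\sum_{i<j}\kappa_i\kappa_j\Re\frac{(\delta w_i-\delta w_j)^2}{2\sinh^2\frac12w_{ij}}+\sum_i\kappa_iy_iA_i\,\delta u_i^2 .
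\end{equation}
Suppose all vorticities are positive and $\xi\geq0$. Since $y_i<2(1-c_i)$, equation \eqref{e:re} gives
\begin{equation}\label{e:compare}
y_iA_i<2\xi y_i+2(1-c_i)(\Gamma-\kappa_i)=4\kappa_N+2\sum_{j\neq i}\kappa_j(1+\Re\coth\tfrac12w_{ij}).
\end{equation}

Fix a mode $0\le\ell\le n$ and put $L=\ell(n-\ell)$. Sums within a ring follow from the classical formula
$$\sum_{s=1}^{n-1}\frac{1-\ee^{2\pi\ii\ell s/n}}{2\sin^2(\pi s/n)}=L.$$
For two rings, let $d+\ii\varphi$, with $d\geq0$, run through the $n$ values of $w$ on the southern ring minus $w$ at one vortex of the northern ring. Put
$$Z=\ee^{-n(d+\ii\varphi)},\qquad T=\frac{1+Z}{1-Z},\qquad P=\frac{n^2}2(T^2-1).$$
Expanding in powers of $\ee^{-d}$, and using continuity at $d=0$, we find
\begin{equation}\label{e:sums}
\sum_\varphi\coth\frac{d+\ii\varphi}2=nT,\qquad
\sum_\varphi\frac{\ee^{\pm\ii\ell\varphi}}{2\sinh^2\frac12(d+\ii\varphi)}=B_\pm:=\ee^{\mp\ell d}\bigl(P+n\ell(1\pm T)\bigr).
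\end{equation}

\section{Fourier modes for two rings}\label{s:modes}

Consider two rings and no polar vortex. The indices $1,2$ now label the northern and southern ring, and $\tau=nd/2$. By \eqref{e:re}, $T$ is real, so one of the following holds:
\begin{align*}
\text{aligned:}&\quad T=\coth\tau,\quad S:=1/\sinh\tau,\quad P=n^2S^2/2;\\
\text{staggered:}&\quad T=\tanh\tau,\quad S:=1/\cosh\tau,\quad P=-n^2S^2/2.
\end{align*}
Equation \eqref{e:re} becomes
\begin{equation}\label{e:re2}
\xi y_1=(\Gamma-\kappa_1)c_1-n\kappa_2T,\qquad \xi y_2=(\Gamma-\kappa_2)c_2+n\kappa_1T.
\end{equation}
It follows that
\begin{equation}\label{e:A}
\begin{aligned}
y_1A_1&=(n-1)\kappa_1(1+c_1^2)+n\kappa_2(1+c_1^2-2c_1T),\\
y_2A_2&=(n-1)\kappa_2(1+c_2^2)+n\kappa_1(1+c_2^2+2c_2T).
\end{aligned}
\end{equation}
Note that $1+c^2\mp2cT=(T\mp c)^2-2P/n^2$.

\subsection{The characteristic polynomial}
Write $B_\pm=C\pm D$, so that $C^2-D^2=P(P+2L)$. For $\ell=n/2-s$ and aligned rings,
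\begin{equation}\label{e:CD}
C=nS(\tfrac12nT\cosh sd-s\sinh sd),\qquad D=nS(\tfrac12nT\sinh sd-s\cosh sd).
\end{equation}
For staggered rings these two expressions are exchanged. Put
$$F_1=\frac{\kappa_1L-\kappa_2P}{y_1},\quad F_2=\frac{\kappa_1P-\kappa_2L}{y_2},\quad G_1=F_1-A_1,\quad G_2=F_2+A_2,$$
and let
$$F=F_1+F_2,\quad G=G_1+G_2,\quad N=-\frac{\kappa_1\kappa_2}{y_1y_2},\quad \beta=ND^2,\quad \gamma=NC^2.$$
Finally, let $\Pi=FG-4\gamma$, $U=F_1G_2+\beta-\gamma$, $V=F_2G_1+\beta-\gamma$, and
$$W=F_1F_2+\beta-\gamma=\frac{L}{y_1y_2}\bigl[P(\kappa_1+\kappa_2)^2-\kappa_1\kappa_2L\bigr].$$

\begin{proposition}\label{p:chi}
The eigenvalues of mode $\ell$ are the numbers $-\ii\nu$, where $\nu$ is a root of $\chi=\nu^4+\chi_2\nu^2+\chi_1\nu+\chi_0$, with
\begin{gather*}
\chi_2=F_1G_1+F_2G_2-2\beta-2\gamma=\Pi-U-V,\qquad \chi_1^2=4\beta\gamma(A_1-A_2)^2,\\
\chi_0=UV+\gamma A_1A_2=W(G_1G_2+\beta-\gamma)+\beta A_1A_2 .
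\end{gather*}
\end{proposition}

\begin{proof}
On ring $j$ take $(\delta u,\delta\phi)=(a_j,-\ii b_j)\ee^{\ii(\ell\phi-\nu t)}$. By \eqref{e:hess} and \eqref{e:sums} the linearized equations are
\begin{align*}
\nu a_1&=F_1b_1+\tfrac{\kappa_2}{y_1}(Da_2+Cb_2),&\nu b_1&=-G_1a_1-\tfrac{\kappa_2}{y_1}(Ca_2+Db_2),\\
\nu a_2&=-F_2b_2-\tfrac{\kappa_1}{y_2}(Da_1-Cb_1),&\nu b_2&=G_2a_2-\tfrac{\kappa_1}{y_2}(Ca_1-Db_1).
\end{align*}
Expanding the determinant gives $\chi_2$, $\chi_1$ and
$$\chi_0=F_1F_2G_1G_2-\gamma(F_1F_2+G_1G_2)+\beta(F_1G_2+F_2G_1)+(\beta-\gamma)^2.$$
This agrees with both stated forms, because $A_1A_2=(F_1-G_1)(G_2-F_2)$.
\end{proof}

\begin{lemma}\label{l:real}
If all roots of $\chi$ are real, then $\chi_2\le0$ and $\chi_2^2\geq4\chi_0$. If moreover $\chi_0<0$, then $42\chi_0^2\le\chi_1^2|\chi_2|$.
\end{lemma}

\begin{proof}
We have $\chi_2=-\frac12\sum\nu_i^2$, and the second claim is the inequality of the means. If $\chi_0<0$ then, up to an overall sign, the roots are $a,b,c>0$ and $-(a+b+c)$. In that case $|\chi_0|=abc(a+b+c)$, $|\chi_1|=(a+b)(b+c)(c+a)\geq8abc$ and $|\chi_2|\geq\frac23(a+b+c)^2$.
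\end{proof}

For $\ell=0$ we have $D=W=0$, so $\chi=\nu^2(\nu^2+\chi_2)$. With $\sigma=\kappa_1y_1+\kappa_2y_2$, the condition $\chi_2\le0$ reads
\begin{equation}\label{e:zero}
P\bigl[P\sigma^2+y_1y_2(\kappa_1y_1A_2+\kappa_2y_2A_1)\bigr]\le0 .
\end{equation}
From now on $\ell=[n/2]$ unless stated otherwise. We write $\delta=d/2$ and $L'=L-2(n-1)$, so that $L'\geq0$ for $n\geq7$.

\subsection{Rings of opposite signs}
Here we normalize $\kappa_1=1+\eps$ and $\kappa_2=\eps-1$, with $|\eps|<1$. Bars denote averages over the two rings. Let $\Delta=c_1-c_2$ and $\omega=(A_1-A_2)/2$. Then
\begin{gather*}
\Delta=\sqrt{y_1y_2}\sinh d=(1-c_1c_2)\tanh d\le d,\qquad y_2-y_1=2\bar c\Delta,\\
\omega=\xi\Delta-1,\qquad \bar A=(2n-1)\eps+2\xi\bar c,\qquad \sigma=2\eps\bar y-2\bar c\Delta .
\end{gather*}
Reflecting in the equator and negating the vorticities changes the signs of $\bar c,\eps,\bar A,\sigma$ and preserves $\omega$. We call this the \emph{flip}. Put
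$$\Theta=nT\tanh d,\qquad J=nT-(n-\tfrac12)\Delta,\qquad I=J\bar y-(2n-1)\bar c^2\Delta .$$
The difference and the sum of the equations \eqref{e:re2} give
\begin{equation}\label{e:E1}
\eps J=\bar c\,\omega,\qquad \xi\bar y=nT-\tfrac12\Delta+(2n-1)\eps\bar c.
\end{equation}
Solving these, we obtain
\begin{equation}\label{e:E2}
\begin{gathered}
\omega\bar y=(2n-1)\eps\bar c\Delta+(1-c_1c_2)(\Theta-1),\\
\omega I=J(1-c_1c_2)(\Theta-1),\qquad \eps I=\bar c(1-c_1c_2)(\Theta-1),\\
\sigma I=2\bar c\,y_1y_2\bigl[(n-1)(1+c_1c_2)\sinh^2d-1\bigr].
\end{gathered}
\end{equation}
Also $I=nT\bar y-(n-\frac12)\Delta(1+c_1c_2)\geq n\bar y(T-2\sinh d)$. Therefore
\begin{equation}\label{e:IJ}
J\bar y\geq I>0\qquad\text{if $0<d\le0.45$ and the rings are aligned or $n\geq8$.}
\end{equation}

\section{Two aligned rings: $\CC_{nv}(2R)$}\label{s:aligned}

\begin{theorem}\label{t:aligned}
A $\CC_{nv}(2R)$ relative equilibrium is linearly unstable if $n\geq7$. If the rings have the same sign, it is linearly unstable for every $n\geq2$.
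\end{theorem}

\begin{proof}
If $\kappa_1,\kappa_2>0$, then by \eqref{e:A} the bracket in \eqref{e:zero} exceeds
$$(1-2/n)P(\kappa_1^2y_1^2+\kappa_2^2y_2^2)\geq0.$$
So mode $0$ is unstable.

Now let the signs be opposite and $n\geq7$, and suppose that $\chi$ has only real roots. With $P'=(1-2/n)P$,
\begin{equation}\label{e:G}
\begin{aligned}
y_1G_1&=\kappa_1(L'+(n-1)y_1)+|\kappa_2|(P'+n(T-c_1)^2),\\
y_2G_2&=|\kappa_2|(L'+(n-1)y_2)+\kappa_1(P'+n(T+c_2)^2).
\end{aligned}
\end{equation}
Thus all $F_j,G_j$ are positive. Define $f,g>0$ by $F_1F_2=Nf^2$ and $G_1G_2=Ng^2$, so that $f\geq L$. Put $R=C^2+D^2$, $X=R-g^2$, $K=4\eps^2/(1-\eps^2)$ and
$$\hat W=W/N=f^2-R+2D^2=L^2+LPK .$$
From $\chi_2\le0$ we get $fg\le R$ and $|\chi_2|\le2N(R-fg)$. Moreover
\begin{equation}\label{e:chi0}
\chi_0/N^2=-\hat W(X-2D^2)+D^2A_1A_2/N .
\end{equation}
If $n$ is even then $D=0$ and $f^2>R$, so $X>0$. Then $\chi_0<0=\chi_1$, contrary to Lemma \ref{l:real}. So let $n$ be odd.

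\step{Step 1: $\tau<2$ and $g\geq0.4f$.}
Differentiating \eqref{e:CD} shows that
$$D=\tfrac12n(n^2-1)S^2\int_0^\delta\sinh ns\,\sinh s\,ds\geq0.$$
So with $C_0=n^2TS/2$ we have $C\le C_0\cosh\delta$ and $R\le C_0^2\cosh d$. Apply the Cauchy--Schwarz inequality to \eqref{e:G}, and use $\sqrt{nP'}\le(n-1)/\sinh d$. This gives
$$g\geq L'+\frac{(n-1)\Delta}{\sinh d}+\sqrt{nP'}\,(2T-\Delta)\geq L'+\lambda C_0,\qquad\lambda=\frac{\sqrt{8(n-2)}}n .$$
If $\tau\geq2$ then $C_0\le L$, so $g\geq(L'/L+\lambda)C_0\geq0.9C_0$. Then $fg\le R$ gives $0.9L\le C_0\cosh d\le0.17n^2$, which is false. Hence $\tau<2$ and $\cosh d<1.17$.

For $n\le11$ we now have $g/f\geq g^2/R\geq\lambda^2/1.17>0.4$. For $n\geq13$, \eqref{e:G} gives $g/f\geq L'/L>0.4$.

\step{Step 2: $\chi_0$ is negative.}
By convexity of $\sinh$, the integral formula gives $D\le n\tau^2S/6$. We use $\tau^2S(T+1)\le2.3$ and $\tau^3\cosh\tau\le\sinh^3\tau$ to deduce
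$$D\le n\tau/6,\qquad 2D\le D(T+1)\le0.384n,\qquad CD\le0.09n^3/\tau .$$
Since $P\geq0.15L$, we have $\hat W\geq L^2(1+0.15K)$. Thus $f^2>R$, $f>g$, and
$$X\geq R(f^2-R)/f^2\geq0.4(\hat W-2D^2)\geq0.38\hat W,\qquad 2D^2\le0.07X .$$
By \eqref{e:A},
$$-2n|\kappa_2|(T+1)\le y_1A_1\le2n\kappa_1+2n|\kappa_2|(T-1),$$
and $-y_2A_2$ obeys the same bounds with $\kappa_1$ and $|\kappa_2|$ exchanged. Hence $A_1A_2/N\le4n^2(T+1)(T+1+K)$. As $L\geq12n/7$, it follows that
$$D^2A_1A_2/N\le0.59n^4(1+K/2)\le0.3\hat WX.$$
So \eqref{e:chi0} gives $-\chi_0\geq0.63N^2\hat WX$. Since $|\chi_2|\le2NX$, Lemma \ref{l:real} yields
\begin{equation}\label{e:last}
\hat W^2X\le2C^2D^2\omega^2/N .
\end{equation}

\step{Step 3: the contradiction.}
By \eqref{e:re2}, $|\xi|y_j\le n(T+1)(1+|\eps|)$. Also $n(T+1)\sinh d\le8.61$. So $|\omega|\le9.61(1+|\eps|)$, and $\omega^2/N\le93(K+2)$. If $\tau\geq2/3$, then \eqref{e:last} gives $9.6(1+0.45K)\le3.4(K+2)$, which is false.

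Let $\tau<2/3$, and flip so that $\bar c\geq0$. Here $\Theta>1$ and $P\geq L$. By \eqref{e:E2} and \eqref{e:IJ} we have $\eps\geq0$ and $\omega\geq\Theta-1$, so $\bar A\geq2\bar c\Theta/\Delta$. On the other hand,
$$F_1-F_2=\frac{2(L+P)\bar c\Delta-2(P-L)\eps\bar y}{y_1y_2}\le\frac{2\bar c}\Delta(L+P)\sinh^2d .$$
In this range
$$L+P\le\tfrac14n^2(2\tau^{-2}+0.4),\quad n\sinh2d\le4\tau(1+0.06\tau^2),\quad T\geq\tau^{-1}+0.3\tau.$$
These imply $(L+P)\sinh^2d\le\Theta$. Hence $\bar A\geq\max(0,F_1-F_2)$, and
$$N(f^2-g^2)=\tfrac12\omega(F+G)+\bar A(\bar A-F_1+F_2)\geq\omega\sqrt N(f+g).$$
Therefore $X\geq g(f-g)\geq0.4C\omega/\sqrt N$. Now \eqref{e:last} gives
$$0.4L^4(1+0.3K)\le0.03n^4\sqrt{93(K+2)},$$
which is again false.
\end{proof}

\section{Two staggered rings: $\CC_{nv}(R,R')$}\label{s:stag}

\begin{theorem}\label{t:stag}
(i) A $\CC_{nv}(R,R')$ relative equilibrium is linearly unstable if $n\geq8$, or if $n=7$ and the rings have the same sign.

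(ii) There is a non-empty open set of pairs $(\theta_1,\theta_2)$ for which the $\CC_{7v}(R,R')$ relative equilibrium is linearly stable. However, for $n=7$ the reduced Hessian is never definite.
\end{theorem}

Put $p=-P=n^2S^2/2$. We prove (i) in \S\S\ref{ss:same}--\ref{ss:far}, by assuming spectral stability and reaching a contradiction. For opposite signs, condition \eqref{e:zero} becomes
\begin{equation}\label{e:M}
\frac{p\sigma^2}{y_1y_2}\le\kappa_1y_1A_2+\kappa_2y_2A_1=\sigma\bar A-\omega\Sigma,
\end{equation}
where $\Sigma=\kappa_1y_1-\kappa_2y_2=2\bar y-2\eps\bar c\Delta$ lies in $(0,2]$.

\subsection{Rings of the same sign, $n\geq7$}\label{ss:same}
We may take $\kappa_j>0$ and, after a reflexion, $\xi\geq0$. Then $A_j>0$ by \eqref{e:A}. By \eqref{e:compare},
$$y_1A_1<2(n-1)\kappa_1+2n\kappa_2(1-T)\le y_1F_1,$$
so $G_1>0$. Also $A_2-A_1<\kappa_1\le F_1/12$. Thus $|A_1-A_2|<F_1$ and $A_2<\frac{13}{12}F_1$.

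Write $\psi=-F_2>0$, $b=|\beta|$ and $c=|\gamma|$. From $\chi_2\le0$ we get $G_2>0$, $b+c<\psi G_2/2$ and $|\chi_2|\le\psi G_2$. Now
$$-\chi_0=F_1(bG_2+c\psi)-(b-c)^2+G_1(F_1\psi G_2-b\psi-cG_2).$$
Since $\psi+G_2=A_2$, the last bracket is positive and $(b-c)^2\le\frac12A_2(bG_2+c\psi)$. Hence
$$-\chi_0>\tfrac{11}{24}F_1(bG_2+c\psi)\geq\tfrac{11}{12}F_1\sqrt{bc\psi G_2}.$$
But $\chi_1^2|\chi_2|\le4F_1^2bc\psi G_2$, which contradicts Lemma \ref{l:real}.

\subsection{Opposite signs, $n\geq8$ and $\omega\le0$}\label{ss:near}
Flip so that $\bar c\geq0$.

\step{Step 1: $\Theta\le1$.}
Suppose not. Then \eqref{e:E1} and \eqref{e:E2} give $\eps<0<\bar c$, $J\geq0$ and $I<0$. So $d>0.45$ by \eqref{e:IJ}. Since $\eps>-1$, the quantity
$$Y:=I+\bar c(1-c_1c_2)(\Theta-1)=n(T-c_1)y_2+(n-1)c_2y_1$$
is negative. However, $(1-T)y_2/y_1\le2\ee^{-(n-2)d}<0.135$, so
$$Y/y_1\geq n(y_2/2-0.135)+(n-1)c_2.$$
The right side is concave in $c_2$ and positive on $[-0.3,1]$. If instead $c_2<-0.3$, then $\Delta>0.6$, and $J\geq0$ gives $Y/y_2\geq\bar c\,(2(n-1)|c_2|\Delta-1)>0$. Either way we have a contradiction.

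It follows that $\tau<0.78$, and so
$$T<0.653,\quad S^2>0.5739,\quad \Delta\le d<0.195,\quad J\geq nT-2\tau\geq0.7nT .$$
If $d>0$, then $\eps\le0$ by \eqref{e:E2}. If $d=0$, then $\bar c=0$ by \eqref{e:E1}, and we flip to make $\eps\le0$.

\step{Step 2: consequences of mode $0$.}
Put $\eta=-\eps$, $\zeta=\bar c\Delta/\bar y$ and $z=\eta+\zeta$, so that $\sigma=-2\bar yz$. We claim that
\begin{equation}\label{e:bounds}
|\omega|\le1,\qquad\eta\le0.155,\qquad\zeta\le0.12,\qquad\bar y|\bar A|\le0.8n .
\end{equation}
By \eqref{e:E1}, $\bar y\bar A=2\bar c(nT-\frac12\Delta)-(2n-1)\eta(1+c_1c_2)$. So \eqref{e:M} gives
$$4z^2\bigl[p-(n-\tfrac12)(1+\bar c^2)\bigr]+4z\bar cJ\le|\omega|\Sigma,$$
and the bracket is positive. If $\omega=0$, then $z=0$ and \eqref{e:bounds} is trivial.

Otherwise $z\bar cJ\geq\bar c^2|\omega|=\eta^2J^2/|\omega|$. First this gives $4\bar c^2\le\Sigma\le2-2\bar c^2+0.39\bar c$, so $\bar c<0.611$. Next it gives
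$$2\eta^2\bigl[p-1.38(n-\tfrac12)+J^2/|\omega|\bigr]\le|\omega| .$$
As $p\geq2.38(n-\frac12)$, we get $(2n-1)\eta^2\le|\omega|$, and so $(2n-1)\eta\bar c\le J$. Then $\xi\geq0$ by \eqref{e:E1}, and hence $|\omega|\le1$. Now $p+J^2\geq0.49n^2$ yields $\eta\le0.155$. The other two bounds follow from $\zeta\le\bar c\sinh d$ and the formula for $\bar y\bar A$.

\step{Step 3: the highest mode.}
Put $m=p-L>0$ and $M=p+L$. Then $M\le14.6m$ and $p\le2.025L$. Moreover $G=F+2|\omega|$ and
$$F=-\frac{2\bar y(m+\eta\zeta M)}{y_1y_2},\qquad F_2-F_1=\frac{2\bar y(\eta M+\zeta m)}{y_1y_2}.$$
So $|F|\geq2m$ and $4\gamma\le F^2C^2/m^2$, whence $\Pi\geq(1-1/m-C^2/m^2)F^2$.

For even $n$ we have $C=0$ and $m>2.36$, so $\Pi\geq0.57F^2$. For odd $n$, the bounds $T^2\le nT\tanh\delta<1$ give $|C|\le0.502nS^3$, while $m>\max\{3.24,\,n^2(2S^2-1)/4\}$. So $C^2/m^2<0.44$ and $\Pi\geq0.25F^2$.

We have $U-V=\bar AF-\omega(F_1-F_2)$ and $U+V=2W+\bar A(F_1-F_2)-\omega F$. By \eqref{e:bounds}, $|U-V|\le(|\bar A|+2.4)|F|$, and
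$$y_1y_2(U+V)\geq2L^2(1-9.1\eta^2)-1.6n(\eta M+\zeta m)-2(m+\eta\zeta M)\geq0.95L^2 .$$
Lemma \ref{l:real} gives $\Pi\le U+V$ and
$$0\le(U-V)^2-2\Pi(U+V)+\Pi^2-4\gamma A_1A_2.$$
Hence $\Pi(U+V)\le(U-V)^2+4\gamma\omega^2$, and so
$$0.95L^2\,\Pi/F^2\le(0.8n+2.4)^2+0.44 .$$
This is false for $n=8$ and for every $n\geq9$.

\subsection{Opposite signs, $n\geq8$ and $\omega>0$}\label{ss:far}
Flip so that $\bar A\geq0$.

\step{Step 1: the parameters.}
By \eqref{e:M}, $\sigma>0$ and $A_1>A_2>0$. As $\xi>0$, the formulae for $\sigma$ and $\bar A$ force $\eps>0$. Next, $c_1\geq0$: otherwise \eqref{e:E1} gives $J<0$, whereas $\Delta<\tanh d<T$. If $d\le0.45$, then $\bar c>0$ by \eqref{e:IJ} and \eqref{e:E1}, and the last equation of \eqref{e:E2} gives
\begin{equation}\label{e:Z}
(n-1)(1+c_1^2)\sinh^2d>1 .
\end{equation}
For $d>0.45$ this is automatic. Put $h=p/L$. From \eqref{e:Z},
$$\tau>1.056,\ h<0.771\quad(n\geq8);\qquad\quad\tau>1.113,\ h<0.713\quad(n\geq9).$$
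Consequently $p\sinh2d\le4nS^2\sinh(\tau/2)\le\frac78n$.

Put $k=-\kappa_2/\kappa_1$, $x=y_1/y_2$, $r=\ee^{-2d}$ and $q=kp$. Then $0<k<\min(1,x)$. Rescale time so that $F_j,G_j,A_j$ are multiplied by $y_1/\kappa_1$. With this scaling,
\begin{equation}\label{e:scaled}
\begin{gathered}
F_1=L-q,\qquad F_2=x(kL-p),\qquad\gamma=kxC^2,\qquad\beta-\gamma=xq(2L-p),\\
G_1\geq L'+(n-1)y_1-(1-2/n)q .
\end{gathered}
\end{equation}
Since $\sqrt x=\cosh d-c_1\sinh d$, we have
\begin{equation}\label{e:x}
r\le x\le\cosh^2d,\qquad x-r=(1-c_1)(\sqrt x+\sqrt r)\sinh d\le y_1\sinh2d .
\end{equation}
In particular $xp\le rp+(n-1)y_1$.

Put $\psi=\max(-F_2,0)$. From $k<x$ we get $q+\psi\le p\max(x,h)$. If $\tau\geq1.5$ then $h\le r$, and so
\begin{equation}\label{e:gap}
F\geq L-xp,\qquad G_1-\psi-2q/n\geq L'-rp\qquad(\tau\geq1.5).
\end{equation}
Now $rp$ decreases with $\tau$. Evaluating it for $n\le11$, and using $L'/L>0.388$ for $n\geq12$, we find:
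\begin{equation}\label{e:rp}
\begin{aligned}
&L'-rp>0&&\text{if $n\geq9$ and $\tau\geq1.5$, or if $n=8$ and $\tau\geq1.65$};\\
&L'-rp>1&&\text{if $n\geq9$ and $\tau\geq1.65$}.
\end{aligned}
\end{equation}

\step{Step 2: a necessary condition.}
We first show that $G_2\geq0$. This is clear if $F_2\geq0$, so let $k<h$. Condition \eqref{e:M} reads $xA_2\geq kA_1+p(x-k)^2$. Together with \eqref{e:A} it gives
$$xG_2/k\geq A_1+q-2xp+x^2L\geq(n-1)(1+c_1^2)+k(p-n)-p^2/L .$$
If $p\geq n$, this is positive by \eqref{e:Z}, because $p\sinh d\le\sqrt L$. If $p<n$, it is at least $n-1-nh>0$.

Put $g=4\gamma/F$ and $\rho=(G-g)/F=\Pi/F^2$, and note that $F>G$. We claim that
\begin{equation}\label{e:key}
2\sqrt{\rho\max(V,0)}\le\psi-G_1+g\qquad\text{if $G>0$ and $\rho>0$.}
\end{equation}
Indeed $U-V=A_2F_1+A_1F_2=G_2F-F_2G$. The first expression is positive if $F_2\geq0$, and the second if $F_2<0$. Since $\chi_0\geq UV$, Lemma \ref{l:real} gives $U+V-\Pi\geq2\sqrt{\max(UV,0)}$. It follows that
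$$2\sqrt{\Pi\max(V,0)}\le U-V-\Pi=4\gamma-G_1F-F_2G\le F(\psi-G_1+g),$$
which is \eqref{e:key}. The argument applies to any mode with $F_1>0$ and $G_2\geq0$. In particular, $G_1-\psi>g\geq0$ is impossible.

\step{Step 3: $\tau\geq1.65$.}
For even $n$ we have $g=0$, and \eqref{e:gap} and \eqref{e:rp} give $G_1-\psi>g$. For odd $n$,
$$4\gamma=kxn^2S^2(nT\sinh\delta-\cosh\delta)^2\le n^2\Bigl(\frac{(\tau-1)\cosh(\tau/3)}{\cosh\tau}\Bigr)^2\le0.65L,$$
while $F\geq L(1-h\cosh^2d)\geq0.68L$. So $g<1$, and again $G_1-\psi>g$.

From now on $\tau<1.65$. Then $d<0.45$, so $x<1$. By \eqref{e:re2}, $\xi y_1/\kappa_1=(n-1)c_1+nk(T-c_1)$. This is at most $nT$ if $c_1\le T$, and at most $nc_1$ otherwise. As $c_1\sqrt{y_1}\le\frac12<T$, we get
\begin{equation}\label{e:AA}
A_1-A_2<2(\xi y_1/\kappa_1)\sqrt{y_1}\sinh d\le2nT\sinh d\le4.12\,\tau T<6.4 .
\end{equation}
For odd $n$ we also have $4\gamma=2xq(nT\sinh\delta-\cosh\delta)^2\le0.6q$.

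\step{Step 4: $k\geq h/2$.}
In this case
$$F/L=1-h^2+(k-h)(x-h)\geq1-h/2-h^2/2.$$
The right side is concave in $\tau$, and $\tau T$ has slope at most $1.2$. So we can compare with \eqref{e:AA} at the two ends of the range of $\tau$. This gives $A_1-A_2\le0.7F$ for $n=8$. For $n\geq9$ it gives $A_1-A_2\le0.5F$ and $F\geq0.39L$. Therefore $g\le\min(0.08q,2q/n)$ and $\rho\geq1/4$. So \eqref{e:key} and \eqref{e:scaled} yield
$$\sqrt{\max(V,0)}\le\psi-G_1+g\le\psi+q-L',\qquad V=F_2G_1+xq(2L-p).$$
There are three possibilities.
\begin{itemize}
\item $F_2\geq0$. Then $G_1\geq-q$ gives $V\geq xqL(2-k)>q^2$. As $\psi=0$, this is a contradiction.
\item $F_2<0<G_1$. Then $xq(2L-p)\le\psi G_1+(\psi+g-G_1)^2\le(\psi+g)^2$. But the left side is at least $0.6xp^2$, and $\psi+g\le0.58xp$.
\item $F_2<0$ and $G_1\le0$. As $L'\geq L/8$, we get
$$\sqrt{xkh(2-h)}-kh-x(h-k)+\tfrac18\le0.$$
The left side is concave in $x\in[k,1]$. At $x=k$ it is at least $k^2-0.74hk+\frac18>0$. At $x=1$ it is at least $0.78h-0.886h+\frac18>0$. This is a contradiction.
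\end{itemize}

\step{Step 5: $k<h/2$ and $n\geq9$.}
Put $e_j=\xi y_j+(\Gamma-\kappa_j)(1-c_j)$. Since $r=\frac{(1-c_1)(1+c_2)}{(1+c_1)(1-c_2)}$, we find
$$\frac{1+c_1}{1-c_1}(e_1-re_2)=2\omega(1+\bar c)+(2n-1)\eps\Delta>0.$$
By \eqref{e:re2} this says that, for every $n\geq8$,
\begin{equation}\label{e:k}
r\bigl[n(1+T)-(n-1)k\bigr]<n-1-nk(1-T).
\end{equation}
With $k<h/2\le n^2(1-T^2)/(n^2-1)$ it implies
$$\frac{nr}{n-1}\,(1+T)\Bigl[1-\frac n{n+1}(1-T)\Bigr]<1 .$$
The left side is log-concave in $\tau$. For $n=9$ it exceeds $1$ at $\tau=1.113$ and at $\tau=1.5$. For $n\geq10$ the same is true of its lower bound $\frac{10}9\ee^{-0.4\tau}(1+T)T$. Hence $\tau>1.5$. Then $F\geq L-p>0.39L$, so $g\le2q/n$. Now \eqref{e:gap} and \eqref{e:rp} give $G_1-\psi>g$, which is impossible.

\step{Step 6: $k<h/2$ and $n=8$.}
Here we need mode $3$ as well as mode $4$. We have $0.438<r<0.59$ and $p=128r^4/(1+r^4)^2$. Since $0<7r(1+r^4)-16r^4<2.75$, inequality \eqref{e:k} gives
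$$k\geq(16r-7-7r^4)/2.75.$$
On $[0.51,0.59]$ the right side exceeds $3.51r^4\geq h/2$, by concavity. Thus $r<0.51$, $4.39<p<7.6$ and $q<1.81$. Moreover
$$p-16k\le5.13,\qquad r(p-16k)\le2.35 .$$
For $r\le0.457$ these two bounds are immediate. For larger $r$ we have $p-16k\le158.3r^4-93.09r+40.73$, and $r$ times this polynomial decreases on $[0.457,0.51]$.

Put $v=1-c_1$. By \eqref{e:x}, $x-r\le0.71v$, so
$$\psi\le2.35+3.65v,\qquad G_1\geq2+7v(2-v)-0.75q>0.$$
Step 2 gives $s:=\psi-G_1\geq0$. Hence
\begin{equation}\label{e:s}
s+10.35v-7v^2\le0.35+0.75q<1.71 .
\end{equation}
It follows that $v<0.19$, $\psi<3.05$, $F>11$ and, by \eqref{e:AA}, $\rho>1/4$. As $\gamma=\chi_1=0$, Lemma \ref{l:real} gives $UV\geq0$ and $U+V>0$. Together with \eqref{e:key} this shows $0\le V\le s^2$. Therefore
$$10.6q\le xq(32-p)=V+\psi G_1\le\psi^2,$$
so $q<0.88$. Returning to \eqref{e:s} we get $s+9v\le1.01$, and then
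$$G_1\geq1.34,\quad\psi\le2.77,\quad x<0.591,\quad\sqrt{y_1}<0.462,\quad kx<0.12 .$$

Mark the quantities of mode $3$ by a star. Then $F_1^*=F_1-1$, $G_1^*=G_1-1$ and $\psi^*=\psi+kx$, so $F^*>11.2$. The first inequality in \eqref{e:AA}, with $\xi y_1/\kappa_1<7.5$, gives $A_1-A_2<3$. Hence $G_2^*=G^*-G_1^*>0$. By \eqref{e:CD},
$$4\gamma^*=8xq(4T\sinh d-\cosh d)^2\le2xq.$$
Thus $g^*<0.1$ and $\rho^*>0.72$. Finally, using $V\geq0$,
$$V^*=xq(30-p)-G_1^*\psi^*\geq0.918\,\psi G_1-(G_1-1)(\psi+0.12)\geq1.15+0.89s .$$
The last step holds because, for fixed $s$, the middle expression increases with $G_1$. Now \eqref{e:key} for mode $3$ gives $2.88(1.15+0.89s)\le(1.22+s)^2$. This is false for $0\le s\le1.01$, and the proof of Theorem \ref{t:stag}(i) is complete.

\subsection{Rings of seven vortices}
We now prove Theorem \ref{t:stag}(ii). Take $(r,c_1)$ as parameters, with the notation and the rescaling of \S\ref{ss:far}. The equations \eqref{e:re2} can be solved for $\xi$ when
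$$k=\frac{7x(T+c_2)-6c_1}{6xc_2+7(T-c_1)} .$$
Where the denominator is non-zero, $k$ and the rescaled polynomials $\chi$ extend continuously to $c_1=1$. There $c_2=1$, $x=r$ and $A_1=A_2$, so $\chi_1=0$. The numerator becomes $14r/(1+r^{7/2})-6$, which increases through zero at some $r_0\in(0.45,0.46)$. The denominator is positive at $r_0$.

At $(r_0,1)$ we have $k=0$, $A_1=A_2=12$ and $2.3<\psi<2.7$. Therefore
$$\chi=\bigl(\nu^2-L(12-L)\bigr)\bigl(\nu^2-\psi(12-\psi)\bigr),\qquad 22<\psi(12-\psi)<26 .$$
For $\ell=0,1,2,3$ the values of $L(12-L)$ are $0,36,20,0$. So at all nearby parameters, modes $1$ and $2$ have four simple real roots. Mode $0$ has two, besides the double zero due to the symmetry.

For mode $3$, keep $c_1=1$ and take $r$ slightly larger than $r_0$, so that $k>0$. Then
$$G_1=-k\bigl(p-14(1-T)\bigr)<0,\qquad F_2<0,$$
while $F_1$, $G_2$ and $\beta-\gamma$ are positive. Hence $\chi_0\geq UV>0$. Also $\chi_1=0$, and by continuity $\chi_2<0$ and $\chi_2^2>4\chi_0$. So this mode too has four simple real roots.

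Simple real roots persist on a neighbourhood, which includes points with $c_1<1$. The modes $4,5,6$ are the complex conjugates of $3,2,1$. At these points the linearization on the slice is therefore diagonalizable, with imaginary eigenvalues. This proves linear stability.

Now suppose the reduced Hessian is definite. By (i) the signs are opposite. We return to the original scaling and flip so that $\bar c\geq0$. The diagonal entries of the Hessian on mode $3$ are positive multiples of $F_1,F_2,-G_1,-G_2$. If they are all positive, then $A_1>0>A_2$, contrary to \eqref{e:M}. So $F_1,F_2<0<G_1$.

The first two inequalities give $p>12$, that is, $T^2<25/49$. From $F_1<0<G_1$ and \eqref{e:A} we get
$$p<14\Bigl(1-\frac{2c_1T}{1+c_1^2}\Bigr).$$
As $2c_1/(1+c_1^2)\geq\tanh d\geq2T/7$, this gives $T^2>21/41$. But $21/41>25/49$, a contradiction.\qed

\step{Discussion of results}
\begin{itemize}
\item The stable configurations lie close to a pole. They consist of a heptagon surrounded by seven weak vortices of the opposite sign, the ratio of the radii being near $\sqrt{r_0}\approx0.675$.
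\item Mode $3$ of the planar heptagon is neutral, and positive curvature makes it unstable \cite{MT12}. The outer ring pushes it the other way. The region we obtain is small, which may be why it was not seen in \cite{LMR11}.
\item For $n\geq7$ the energy-momentum method never applies to two rings. We do not know whether the new configurations are Lyapounov stable.
\end{itemize}

\section{Any number of rings: $\CC_n$}\label{s:many}

In this section the number of rings, their latitudes and their offsets are arbitrary, and polar vortices are allowed.

\begin{theorem}\label{t:many}
Consider a relative equilibrium with positive vorticities, made of one or more rings of $n\geq4$ vortices and possibly polar vortices. Choose the North pole so that $\xi\geq0$, and let $\kappa_{\min}$ be the least vorticity occurring in a ring. If
$$4\kappa_N\le\bigl([n^2/4]-2n+2\bigr)\kappa_{\min},$$
then the reduced Hessian is indefinite. In particular this holds when $n\geq7$ and the North pole is vacant.
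\end{theorem}

\begin{proof}
Let $\ell=[n/2]$ and $v_i=\ee^{-\ell w_i}$. Let $Q_u$ be the sum of the values of \eqref{e:hess} on the two variations $\delta u=\Re v$ and $\delta u=\Im v$, with $\delta\phi=0$. Define $Q_\phi$ in the same way, exchanging $u$ and $\phi$. These variations preserve the momentum to first order, because $2\le\ell\le n-2$.

Let $a_\alpha=|v|$ on ring $\alpha$, and number the rings from north to south. By \eqref{e:sums},
$$Q_\phi=nL\sum_\alpha\kappa_\alpha^2a_\alpha^2+n^2\ell\,\mathcal E,\qquad Q_u=-Q_\phi+\sum_i\kappa_iy_iA_i|v_i|^2,$$
where
$$\mathcal E=\sum_{\alpha<\alpha'}\kappa_\alpha\kappa_{\alpha'}\bigl[(1-\Re T)a_\alpha^2+(1+\Re T)a_{\alpha'}^2\bigr]$$
and $T$ is that of the pair $\alpha,\alpha'$. Every term of $\mathcal E$ is non-negative. Indeed $\Re T=0$ if $d=0$, and otherwise
$$\Re T\le\coth(nd/2)\le\coth\ell d=\frac{a_\alpha^2+a_{\alpha'}^2}{a_\alpha^2-a_{\alpha'}^2}.$$
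Thus $Q_\phi>0$. On the other hand, \eqref{e:compare} gives
\[Q_u<n\sum_\alpha\kappa_\alpha a_\alpha^2\,(4\kappa_N-L'\kappa_\alpha)-n^2(\ell-2)\mathcal E\le0 .\qedhere\]
\end{proof}

\begin{corollary}
Suppose three or more identical vortices form a local minimum of $H$, either on the whole phase space or on a level set of the momentum. Then every axis of rotational symmetry has order at most $8$, and an axis of order $7$ or $8$ passes through a vortex.
\end{corollary}

\begin{proof}
The configuration is a relative equilibrium. Its angular velocity is unique, and so lies along the axis. Apply the theorem, noting that $[n^2/4]-2n+2\geq4$ for $n\geq9$.
\end{proof}

\step{Discussion of results}
\begin{itemize}
\item The constant in Theorem \ref{t:many} is sharp for every $n\geq7$. By \cite[Theorem 6.2]{LMR11} and its proof, a ring of unit vortices close to the North pole has a positive definite reduced Hessian when $[n^2/4]-2n+2<4\kappa_N<(n-1)^2$. Taking $n=8$ and $\kappa_N=1$ shows that the order $8$ occurs on a level set of the momentum.
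\item Theorem \ref{t:many} gives a saddle point of the energy. We have not proved linear instability for three or more rings.
\end{itemize}

\section{A ring with two polar vortices: $\CC_{nv}(R,2p)$}\label{s:poles}

Let the ring consist of $n\geq4$ unit vortices with $\cos\theta=c$, and let $\kappa_N\kappa_S\neq0$. The momentum is $\mu=nc+\kappa_N-\kappa_S$, and $(1-c^2)\xi=(\Gamma-1)c+\kappa_N-\kappa_S$. Put
$$\Lambda=(n-1)(1+c^2)+\kappa_N(1+c)^2+\kappa_S(1-c)^2.$$
Define real symmetric $4\times4$ matrices $\mathcal L$ and $\mathcal M$ by
\begin{gather*}
\begin{split}v^T\mathcal Lv={}&n\kappa_N(v_1-v_2)^2+\tfrac n4(2n-2-\Lambda)(v_2-v_3)^2\\&+n\kappa_S(v_3-v_4)^2+\kappa_N\kappa_S(v_4-v_1)^2,\end{split}\\
\mathcal M=\operatorname{diag}\bigl(-2\kappa_N,\ \tfrac n2(1-c)^2,\ -\tfrac n2(1+c)^2,\ 2\kappa_S\bigr).
\end{gather*}

\begin{theorem}\label{t:poles}
The $\CC_{nv}(R,2p)$ relative equilibrium is linearly unstable if and only if $\Lambda<[n^2/4]$ or the cubic $\lambda^{-1}\det(\mathcal L-\lambda\mathcal M)$ has negative discriminant. For $\mu\neq0$, its reduced Hessian is definite if and only if $\Lambda>[n^2/4]$ and $\mathcal L-\xi\mathcal M$ is positive definite on the hyperplane $\sum_j\mathcal M_{jj}v_j=0$.
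\end{theorem}

\begin{proof}
Mode $0$ contributes nothing to the slice. On a mode $2\le\ell\le n/2$, the Hessian \eqref{e:hess} is diagonal, with entries positive multiples of $\Lambda-L$ and $L$. This gives the conditions on $\Lambda$, which are those of \cite[Theorem 9.2]{LMR11}.

For mode $1$, use the coordinates $z=\ee^{w}$ and $\zeta=\ee^{-w}$ for the northern and southern polar vortices. The second-order terms of $H_\xi$ involving them are
\begin{multline*}
\kappa_N(\Gamma-\kappa_N+2\xi)|z|^2+\kappa_S(\Gamma-\kappa_S-2\xi)|\zeta|^2\\
+2\Re\Bigl(\kappa_N\kappa_Sz\zeta-\kappa_Nz\sum\ee^{-w_i}\delta w_i+\kappa_S\zeta\sum\ee^{w_i}\delta w_i\Bigr).
\end{multline*}
To first order $2\kappa_N\dot z=-\ii\,\partial H_\xi/\partial\bar z$, and likewise for $\zeta$. Complexify, and substitute
$$(\bar z,\ \delta w_i,\ \delta\bar w_i,\ \zeta)=(v_1,\ v_2\ee^{w_i},\ v_3\ee^{-\bar w_i},\ -v_4)\,\ee^{-\ii\nu t}.$$
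The linearized equations become $\mathcal Lv=(\nu+\xi)\mathcal Mv$, and the Hessian on this mode is a positive multiple of $\mathcal L-\xi\mathcal M$. The vector $(1,1,1,1)$ spans the horizontal rotations and accounts for the root $\lambda=\nu+\xi=0$. The stated hyperplane is the kernel of the derivative of the momentum. Both claims follow.
\end{proof}

\step{Discussion of results} Setting $\kappa_S=0$ and deleting $v_4$ turns the cubic into a quadratic. Its discriminant has the sign of
$$\bigl(n(1-c^2)+4(n-1)c\bigr)^2-8\kappa_N(1+c)^2(nc-n+2),$$
which recovers the instability criterion of \cite[Theorem 6.2]{LMR11}.

\begin{thebibliography}{99}
\bibitem{BC03} S.~Boatto and H.~E.~Cabral, Nonlinear stability of a latitudinal ring of point-vortices on a nonrotating sphere, \emph{SIAM J. Appl. Math.} 64 (2003), 216--230.
\bibitem{BS04} S.~Boatto and C.~Sim\'o, Stability of latitudinal rings of vortices with polar vortices, preprint mp\_arc 04-67 (2004).
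\bibitem{CMS03} H.~E.~Cabral, K.~R.~Meyer and D.~S.~Schmidt, Stability and bifurcations for the $N+1$ vortex problem on the sphere, \emph{Regul. Chaotic Dyn.} 8 (2003), 259--282.
\bibitem{CGGL} K.~Constantineau, C.~Garc\'ia-Azpeitia, L.~C.~Garc\'ia-Naranjo and J.-P.~Lessard, Determination of stable branches of relative equilibria of the $N$-vortex problem on the sphere, arXiv:2309.04320.
\bibitem{H31} T.~H.~Havelock, The stability of motion of rectilinear vortices in ring formation, \emph{Phil. Mag.} 11 (1931), 617--633.
\bibitem{LP02} F.~Laurent-Polz, Point vortices on the sphere: a case with opposite vorticities, \emph{Nonlinearity} 15 (2002), 143--171.
\bibitem{LMR11} F.~Laurent-Polz, J.~Montaldi and M.~Roberts, Point vortices on the sphere: stability of symmetric relative equilibria, \emph{J. Geom. Mech.} 3 (2011), 439--486; arXiv:math/0402430.
\bibitem{LMR01} C.~Lim, J.~Montaldi and M.~Roberts, Relative equilibria of point vortices on the sphere, \emph{Physica D} 148 (2001), 97--135.
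\bibitem{MT12} J.~Montaldi and T.~Tokieda, Deformation of geometry and bifurcation of vortex rings, arXiv:1210.5662.
\bibitem{P92} G.~W.~Patrick, Relative equilibria in Hamiltonian systems: the dynamic interpretation of nonlinear stability on a reduced phase space, \emph{J. Geom. Phys.} 9 (1992), 111--119.
\bibitem{PD93} L.~M.~Polvani and D.~G.~Dritschel, Wave and vortex dynamics on the surface of a sphere, \emph{J. Fluid Mech.} 255 (1993), 35--64.
\bibitem{S04} T.~Sakajo, Transition of global dynamics of a polygonal vortex ring on a sphere with pole vortices, \emph{Physica D} 196 (2004), 243--264.
\end{thebibliography}

\end{document}
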